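\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\Qcm}{\mathbb Q^{\mathrm{cm}}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\hlra}{\lhook\joinrel\longrightarrow}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Polarizable Hodge structures of complex tori, degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

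\begin{document}

\begin{abstract}
We attach to every complex torus $T$ an abelian variety $A$ such that, for all $k$, the polarizable part of $H^k(T,\Q)$ embeds in $H^k(A,\Q)$, with no Tate twist. Contrary to a statement of Charles, subquotients of $T$ do not suffice, even if twists and tensor operations are allowed. We show that $A$ may be taken of dimension $2\dim T$ in degree $2$, and in all degrees under a solvability condition on the Mumford--Tate group. The factor $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the Hodge structures carried by complex tori with those carried by abelian varieties. All Hodge structures are rational and pure. If $Y$ is one, we write $Y_\pol$ for the direct sum of its polarizable Jordan--H\"older factors, counted with multiplicity. Every polarizable subquotient of $Y$ embeds in $Y_\pol$. By a \emph{tensor construction} we mean one of the operations
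$$t(W)=W^{\otimes a}\otimes (W^\vee)^{\otimes b}\otimes\Q(r)\qquad\text{or}\qquad t(W)=\textstyle\bigwedge^k(W^{\oplus m}),$$
whose \emph{degrees} are $a+b$ and $k$ respectively.

Charles \cite[Theorem 1.1]{Charles} states that a polarizable subquotient of a tensor construction on $H^1(T,\Q)$, with $T$ a complex torus, embeds in some other tensor construction on $H^1(A,\Q)$, with $A$ a product of abelian subquotients of $T$. We will see that the assertion about subquotients is false. Its main consequence, that such Hodge structures are of abelian type, is nevertheless true. Our first result proves more: neither the tensor construction nor the twist has to be changed (see Theorem \ref{theorem:companion}).

\begin{theorem}\label{theorem:A}
Let $T$ be a complex torus of dimension $g$. There exists an abelian variety $A$, of dimension at most $2^g\,g!\,g$, such that for every tensor construction $t$ there is an injection of Hodge structures
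\begin{equation}\label{equation:main}
t(H^1(T,\Q))_\pol\hlra t(H^1(A,\Q)).
\end{equation}
In particular, $H^k(T^m,\Q)_\pol$ embeds in $H^k(A^m,\Q)$ for all $k$ and $m$.
\end{theorem}

Tate twists cannot be removed formally. Abdulali \cite[Theorem 5.5]{Abdulali02} found effective Hodge structures of abelian type that occur in the cohomology of no abelian variety. By Theorem \ref{theorem:A}, they occur in that of no complex torus.

\bigskip

One would like to have $\dim A=\dim T$ in Theorem \ref{theorem:A}. This can be achieved after tensoring the target with Hodge structures of CM type (Proposition \ref{proposition:CM}). Without them it fails, already in degree $2$.

\begin{theorem}\label{theorem:B}
\begin{enumerate}[(i)]
\item There exist a simple nonalgebraic complex torus $T$ of dimension $3$ and an elliptic curve $C$ such that $H^3(T,\Q)$ contains $H^1(C,\Q)(-1)$.
\item Let $g=32d$ with $d\geq3$ odd. There exist a complex torus $T$ of dimension $g$ and a polarizable Hodge structure $V\subset H^2(T,\Q)$ such that the following holds for every abelian variety $A$. If $V$ embeds in $H^2(A,\Q)$, then $\dim A\geq 2g$. If $V$ embeds in a sum of tensor constructions on $H^1(A,\Q)$, then $\dim A>g$.
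\end{enumerate}
\end{theorem}

Our last result is the matching upper bound (see Theorem \ref{theorem:quadratic}). We say that a Hodge structure is \emph{of solvable type} if the reductive quotient of its Mumford--Tate group becomes an inner form of a split group over a solvable Galois extension of a totally real number field. We say the same of $T$ if this holds for $H^1(T,\Q)$. The tori of Theorem \ref{theorem:B} are of solvable type.

\begin{theorem}\label{theorem:C}
Let $T$ be a complex torus of dimension $g$.
\begin{enumerate}[(i)]
\item There exists an abelian variety $A$ of dimension $2g$ such that \eqref{equation:main} holds for all $t$ of degree at most $2$.
\item If $T$ is of solvable type, there exists an abelian variety $A$ of dimension $2g$ such that \eqref{equation:main} holds for all $t$.
\end{enumerate}
In both statements, $2g$ is optimal for infinitely many $g$.
\end{theorem}

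Part (ii), and nothing else in the paper, depends on a recent theorem of Demeio \cite{Demeio}. We have not been able to remove its hypothesis unconditionally. We do prove that Colliot-Th\'el\`ene's conjecture on weak approximation \cite{CT}, for quotients of $SL_n$ by finite groups, implies (ii) for every $T$.

\bigskip

As in \cite{Charles}, we pass to the semisimplification and separate the Mumford--Tate group into two commuting factors. We then discard the factor that obstructs polarizability. We keep only the grading defined by one of its maximal tori, and we make the Galois group permute the graded pieces in a new way, through a CM field. Shifting Hodge types along the eigenspaces of a CM field is a classical device, see \cite[2.3.10]{Deligne79}, \cite{vanGeemen} and, for effective Hodge structures of CM type, \cite{Abdulali05}. Section 2 contains preliminaries. Sections 3, 4 and 5 prove Theorems \ref{theorem:A}, \ref{theorem:C} and \ref{theorem:B} respectively.

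\section{Notation and preliminary results}

\subsection{Fields and representations}

\subsubsection{} Number fields are subfields of $\Qb\subset\C$. We write $\Gamma_F=\Gal(\Qb/F)$ and $\Gamma=\Gamma_\Q$, and $c\in\Gamma$ is complex conjugation. The union $\Qcm$ of all CM fields is the largest Galois extension of $\Q$ in whose Galois group $c$ is central. A torus $S$ over $\Q$ is \emph{compact} if $S(\R)$ is. Equivalently, $c$ acts by $-1$ on $X^*(S)$. The splitting field of a compact torus lies in $\Qcm$.

\subsubsection{}\label{subsubsection:Tits}
Let $H$ be a connected reductive group over $\Q$. If $R$ is a representation of $H_\Qb$, we write ${}^\gamma R$ for its conjugate by $\gamma\in\Gamma$. We recall the following from \cite{Tits}. Let $F$ be a field of characteristic zero. An irreducible representation $U$ over $\overline F$ determines the field of definition $F_U/F$ of its isomorphism class, and a class $\beta_U\in\mathrm{Br}(F_U)$. This class is compatible with extension of $F$, and it vanishes if $H_F$ is quasi-split. A representation $R$ with Galois-invariant isomorphism class is defined over $F$ if and only if, for each $U$, the index of $\beta_U$ divides the multiplicity of $U$ in $R$.

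Over a number field, the index of a Brauer class is the least common multiple of its local indices. Therefore such an $R$ is defined over a number field $F$ as soon as it is defined over all the completions of $F$.

\subsection{Hodge structures}

\subsubsection{} Let $W$ be a Hodge structure of weight $n$, and let $\theta_W$ act on $W^{p,q}$ by $(p-q)/2$. In this way, Hodge structures of weight $n$ on $W$ correspond to semisimple endomorphisms $\theta$ of $W_\C$ with $\overline\theta=-\theta$ and eigenvalues in $n/2+\Z$.

The \emph{Hodge group} $\Hg(W)$ is the smallest $\Q$-subgroup of $GL(W)$ whose complexified Lie algebra contains $\theta_W$. It is connected, and it agrees with the Mumford--Tate group up to homotheties. The sub-Hodge structures $V$ of a sum of tensor constructions of the same weight are its subrepresentations, and $\Hg(V)$ is the image of $\Hg(W)$. The group $\Hg(W)$ is reductive if and only if $W$ is semisimple.

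A Jordan--H\"older filtration of $W$ induces a filtration of $t(W)$ with associated graded $t(W^\sss)$, where $W^\sss$ is the semisimplification. Hence
\begin{equation}\label{equation:ss}
t(W)_\pol\simeq t(W^\sss)_\pol.
\end{equation}

\subsubsection{}\label{subsubsection:positive}
Let $H$ be a connected reductive group over $\Q$. Let $\theta\in\Lie H_\C$ be a rational multiple of the derivative of a cocharacter, such that $\overline\theta=-\theta$ and $\mathrm{ad}\,\theta$ has integral eigenvalues. We call $(H,\theta)$ \emph{positive} if conjugation by $\exp(\pi i\theta)$ is a Cartan involution of $H_\R$. For a torus, this means that $H$ is compact. Positivity is preserved by products, isogenies, quotients and almost direct factors.

We use Deligne's criterion, see \cite[2.8--2.11]{Deligne72} and \cite[1.1.15]{Deligne79}. If $W$ is polarizable, then $(\Hg(W),\theta_W)$ is positive. Conversely, if $(H,\theta)$ is positive, then any rational representation of $H$ on which the eigenvalues of $\theta$ lie in $n/2+\Z$ is a polarizable Hodge structure of weight $n$.

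If $(H,\theta)$ is positive, then $H_\R$ is an inner form of a compact group. The regular semisimple elements of $\Lie H_\R$ with compact centralizer thus form a nonempty open set. Taking a rational element of this set, we see that $H$ has a compact maximal torus over $\Q$. In particular, $H$ splits over a subfield of $\Qcm$, and ${}^cR\simeq R^\vee$ for every representation $R$ of $H_\Qb$.

\begin{lemma}\label{lemma:twist}
Let $(H,\theta)$ be positive, and let $Y$ be a rational representation of $H$. Let $J$ be a finite set with a continuous action of $\Gal(\Qcm/\Q)$, and let $Y_\Qb=\bigoplus_{x\in J}Y_x$ be an $H$-stable decomposition with $\gamma Y_x=Y_{\gamma x}$ for $\gamma\in\Gamma$. Let $\nu:J\to\Q$ satisfy $\nu(cx)=-\nu(x)$, and let it act on $Y_x$ by the scalar $\nu(x)$. If the eigenvalues of $\theta+\nu$ lie in $n/2+\Z$, then $\theta+\nu$ defines a polarizable Hodge structure of weight $n$ on $Y$.
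\end{lemma}

\begin{proof}
As $c$ commutes with $\Gamma$ on $J$, the elements $x+cx$ span a $\Gamma$-submodule of $\Z^J$. The quotient, taken modulo torsion, is the character group of a compact torus $S$. Then $H\times S$ acts rationally on $Y$, with $S$ acting on $Y_x$ through $x$, and $\nu$ is a rational cocharacter of $S$. The pair $(H\times S,\theta+\nu)$ is positive.
\end{proof}

\begin{lemma}\label{lemma:HN}
Let $W$ be a semisimple Hodge structure. Then $\Hg(W)$ is an almost direct product of connected normal $\Q$-subgroups $H$ and $N$ such that, writing $\theta_W=\theta_H+\theta_N$, the pair $(H,\theta_H)$ is positive and $t(W)_\pol=t(W)^N$ for all $t$.
\end{lemma}

\begin{proof}
Let $Z_1$ be the largest compact $\Q$-subtorus of the connected center of $\Hg(W)$, and let $Z_2$ be a complement up to isogeny. Then $Z_2$ has no nontrivial compact quotient. Let $H$ be generated by $Z_1$ and by the $\Q$-simple factors that are positive for their component of $\theta_W$. Let $N$ be generated by $Z_2$ and the other simple factors. Then $(H,\theta_H)$ is positive, so $t(W)^N$ is polarizable.

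Let $V\subset t(W)$ be polarizable, so that $(\Hg(V),\theta_V)$ is positive. A simple factor of $\Hg(W)$ acting nontrivially on $V$ is isogenous to a factor of $\Hg(V)$, hence lies in $H$. The image of $Z_2$ is central in $\Hg(V)$, hence compact, hence trivial. Thus $N$ acts trivially on $V$.
\end{proof}

\section{Polarizable parts come from abelian varieties in the same degree}

\subsection{Statement of the theorem}

The construction does not require weight $1$.

\begin{definition}
Let $W$ be a Hodge structure and let $L$ be a CM field. An \emph{$L$-companion} of $W$ is a polarizable Hodge structure $W'$ of the same weight, with an action of $L$, such that each eigenspace of $L$ in $W'_\C$ has the same Hodge numbers as $W$.
\end{definition}

An $L$-companion of $H^1(T,\Q)$ is the first cohomology group of an abelian variety of dimension $[L:\Q]\dim T$. Theorem \ref{theorem:A} is therefore a special case of the following.

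\begin{theorem}\label{theorem:companion}
Let $W$ be a nonzero Hodge structure. There exist a CM field $L$ and an $L$-companion $W'$ of $W$ such that $t(W)_\pol$ embeds in $t(W')$ for all $t$. If $\dim W=2g$, we may take $[L:\Q]\leq 2^g g!$.
\end{theorem}

\subsection{Changing the Galois action on a grading}

\subsubsection{}\label{subsubsection:grading}
By \eqref{equation:ss}, we may assume in this section and the next that $W$ is semisimple. We use the notation of Lemma \ref{lemma:HN}.

A \emph{grading} of $W$ consists of a lattice $X$ with a continuous action $\varphi$ of $\Gamma$, a linear form $\lambda:X\to\Q$, and an $H$-stable decomposition
$$W_\Qb=\bigoplus_{\chi\in X}W_\chi,\qquad \gamma W_\chi=W_{\varphi(\gamma)\chi}.$$
We require that the operator equal to $\theta_H+\lambda(\chi)$ on $W_{\chi,\C}$ have the same eigenvalues as $\theta_W$, with the same multiplicities. The grading is \emph{adapted} to $t$ if $t(W)^N$ lies in the part of degree $0\in X$ of $t(W_\Qb)$.

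Let $S$ be a maximal $\Q$-torus of $N$. The element $\theta_N$ is conjugate under $N(\C)$ to a rational cocharacter $\lambda$ of $S$, and this conjugation fixes $\theta_H$. Thus the weight spaces of $S$ form a grading with $X=X^*(S)$, which is adapted to every $t$. We call it the \emph{standard grading}.

\begin{proposition}\label{proposition:change}
Fix a grading of $W$, a CM field $L$, and a continuous action $\psi$ of $\Gal(\Qcm/L)$ on $X$. Let $L_\chi$ be the fixed field of the stabilizer of $\chi$ under $\psi$. Assume that, for all $\chi\in X$,
\begin{enumerate}[(a)]
\item ${}^\gamma W_\chi\simeq W_{\psi(\gamma)\chi}$ as representations of $H_\Qb$, for all $\gamma\in\Gamma_L$;
\item the representation $W_\chi$ of $H_\Qb$ is defined over $L_\chi$.
\end{enumerate}
Then $W$ has an $L$-companion $W'$ such that $t(W)_\pol$ embeds in $t(W')$ whenever the grading is adapted to $t$.
\end{proposition}

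\begin{proof}
Pick one $\chi$ in each $\psi$-orbit of $\{\chi: W_\chi\neq0\}$, and a form of $W_\chi$ over $L_\chi$. Let $W'$ be the direct sum of these forms, regarded as a rational representation of $H$ with a commuting action of $L$. Let $W'_{\mathrm{id}}\subset W'\otimes_\Q\Qb$ be the eigenspace for the inclusion $L\subset\Qb$. By (a),
$$W'_{\mathrm{id}}=\bigoplus_\chi W'_\chi,\qquad W'_\chi\simeq W_\chi,\qquad\gamma W'_\chi=W'_{\psi(\gamma)\chi}\quad(\gamma\in\Gamma_L).$$
Since $L$ is totally imaginary, we may choose representatives of $\Gamma/\Gamma_L$ of the form $\gamma_1,\dots,\gamma_e,c\gamma_1,\dots,c\gamma_e$. Then $W'_\Qb$ is the direct sum of the spaces $\gamma_jW'_\chi$ and $c\gamma_jW'_\chi$, which $\Gamma$ permutes through $\Gal(\Qcm/\Q)$. Define
$$\nu=\lambda(\varphi(\gamma_j)\chi)\ \text{ on }\gamma_jW'_\chi,\qquad \nu=-\lambda(\varphi(\gamma_j)\chi)\ \text{ on }c\gamma_jW'_\chi.$$
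We have $\gamma_jW'_\chi\simeq{}^{\gamma_j}W_\chi\simeq W_{\varphi(\gamma_j)\chi}$. Therefore $\theta_H+\nu$ has the same eigenvalues and multiplicities on $\gamma_jW'_{\mathrm{id}}$ as $\theta_W$. By complex conjugation, this also holds on $c\gamma_jW'_{\mathrm{id}}$. Lemma \ref{lemma:twist} shows that $\theta_H+\nu$ makes $W'$ an $L$-companion of $W$.

Suppose that the grading is adapted to $t$. We may assume that $t$ has positive degree. Let $t_L(W')$ be the same construction performed over $L$. Identifying the duals over $L$ and over $\Q$ by the trace, we see that it is a quotient of the polarizable Hodge structure $t(W')$, hence a direct factor.

The part of degree $0\in X$ of $t_L(W')\otimes_L\Qb=t(W'_{\mathrm{id}})$ is stable under $\Gamma_L$, so it comes from an $H$-stable $L$-subspace $Y\subset t_L(W')$. On each eigenspace of $L$, the operator $\nu$ is given by a linear function of $\chi$. It therefore vanishes on $Y\otimes_\Q\Qb$, and $Y$ is a sub-Hodge structure with $\theta_Y=\theta_H$.

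As a representation of $H_\Qb$, the space $Y\otimes_\Q\Qb$ contains the part of degree $0$ of $t(W_\Qb)$, and so it contains $t(W)^N\otimes\Qb$. Injectivity is a Zariski-open condition, so there is an $H$-equivariant injection $t(W)^N\to Y$ over $\Q$. Both Hodge structures have the same weight and are defined by $\theta_H$. Hence this injection is a morphism of Hodge structures.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:companion}}

Let $L$ be the splitting field of a compact maximal torus of $H$, or $\Q(i)$ if $H$ is trivial. It is a CM field over which every representation of $H_\Qb$ is defined. We apply Proposition \ref{proposition:change} to the standard grading and the trivial action $\psi$.

If $\dim W=2g$ and $H\ne1$, the nonzero weights of this torus on $W$ form at most $g$ pairs of opposite characters, and they generate its character group. Thus $\Gal(L/\Q)$ embeds in the group of signed permutations of $g$ letters, which has order $2^gg!$. \qed

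\subsection{The same dimension, up to Hodge structures of CM type}

\begin{proposition}\label{proposition:CM}
Let $T$ be a complex torus. There exists an abelian variety $A_0$ of the same dimension such that, for every $t$, the Hodge structure $t(H^1(T,\Q))_\pol$ embeds in $t(H^1(A_0,\Q))\otimes Y$ for some polarizable $Y$ of weight $0$ with commutative Hodge group.
\end{proposition}

\begin{proof}
Let $W=H^1(T,\Q)^\sss$. We construct $\nu$ as in Lemma \ref{lemma:twist} on each $H$-isotypic component $W_1$ of $W$, so that $\theta_H+\nu$ has eigenvalues $\pm1/2$. The algebra $B=\End_H(W_1)$ is central simple, of some degree $n$, over a field $E$ which is totally real or CM. The standard grading shows that, on each irreducible constituent $U$ of $W_{1,\Qb}$, some rational shift of $\theta_H$ has its eigenvalues in $\{\pm1/2\}$.

If $E$ is totally real, each $U$ is self-dual, so the spectrum of $\theta_H$ on $U$ is $\{\pm1/2\}$ or $\{0\}$. If the second case never occurs, we take $\nu=0$. If it occurs for $U$, then $\theta_W$ acts on the $U$-isotypic part through the multiplicity space, which has dimension $n$. Its two eigenspaces there are conjugate, so $n$ is even.

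It remains to treat the cases where $E$ is CM or $n$ is even. By weak approximation, $E$ then has a CM extension $K$ of degree $n$, with local degree $n$ at each finite place where $B$ ramifies. (For $E$ CM, compose $E$ with a totally real extension of its maximal real subfield, chosen locally unramified where $E$ is ramified over that subfield, and totally ramified at the other relevant places.) The field $K$ splits $B$, so it embeds in $B$, and its eigenspaces in $W_{1,\Qb}$ are irreducible. We choose a shift $\nu$ as above on one eigenspace of each conjugate pair, and its opposite on the other.

By Lemma \ref{lemma:twist}, $(W,\theta_H+\nu)$ is $H^1(A_0,\Q)$ for an abelian variety $A_0$. Let $S$ be the torus in the proof of that lemma. Let $V$ be a simple factor of $t(W)^N$, and let $R$ be a constituent of $V_\Qb$. Then $R\otimes\chi$ occurs in the representation $t(W_\Qb)$ of $H\times S$ for some $\chi\in X^*(S)$. Comparing the eigenvalues of $\theta_H$ and of $\theta_H+\nu$ on its conjugates gives $\nu(\gamma\chi)\in\Z$ for all $\gamma$. The conjugates of $-\chi$ thus define a polarizable Hodge structure $Y_V$ of weight $0$ with commutative Hodge group, and $V$ embeds in $t(H^1(A_0,\Q))\otimes Y_V$. We take for $Y$ the direct sum of the $Y_V$.
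\end{proof}

\section{Abelian varieties of twice the dimension}

\subsection{Statement of the theorem}

Let $P$ be a finite group with a continuous action of $\Gamma$, regarded as a $\Q$-subgroup of some $SL_n$, and let $\mathcal Y=SL_n/P$. We say that $P$ satisfies (BM) if $\mathcal Y(\Q)$ is dense in the set of points of $\prod_v\mathcal Y(\Q_v)$ orthogonal to the unramified Brauer group of $\mathcal Y$. Colliot-Th\'el\`ene's conjecture predicts (BM) for all $P$. Demeio \cite[Theorem 1.1]{Demeio} proves it whenever the underlying group of $P$ is solvable, extending the supersolvable case of Harpaz and Wittenberg \cite{HW}.

\begin{theorem}\label{theorem:quadratic}
Let $W$ be a nonzero Hodge structure.
\begin{enumerate}[(i)]
\item There exist an imaginary quadratic field $L$ and an $L$-companion $W'$ of $W$ such that $t(W)_\pol$ embeds in $t(W')$ for all $t$ of degree at most $2$.
\item If $W$ is of solvable type, or if {\rm(BM)} holds for all $P$, then $L$ and $W'$ may be chosen so that this holds for all $t$.
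\end{enumerate}
\end{theorem}

This gives the existence statements of Theorem \ref{theorem:C}. Optimality follows from Theorem \ref{theorem:B}(ii).

\subsection{Two approximation lemmas}

Both lemmas are of a known kind. We refer to \cite{HLL} for real approximation, and to \cite{Saltman} for the principle behind the second one.

\begin{lemma}\label{lemma:real}
Assume that $P$ has order $2$ or satisfies {\rm(BM)}. Let $\mathcal S$ be a finite set of primes. Every $\xi\in H^1(\R,P)$ comes from a class in $H^1(\Q,P)$ that is trivial at all $p\in\mathcal S$.
\end{lemma}

\begin{proof}
For $P$ of order $2$, use an imaginary quadratic field split at $\mathcal S$. Assume (BM), and let $y_0\in\mathcal Y(\Q)$ be the origin. The class $\xi$ is represented by an element $z\in P$ with $c(z)=z^{-1}$. The subgroup generated by $z$ is isomorphic over $\R$ to some $\mu_m$, so $\xi$ is the image of the Kummer class of some $\epsilon\in\{\pm1\}$.

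Push the Kummer $\mu_m$-torsor on $\mathbb G_{m,\R}$ out to $P$. Since $SL_n$-torsors on $\mathbb G_{m,\R}$ are trivial, the result is the pullback of $SL_n\to\mathcal Y$ by a morphism $f:\mathbb G_{m,\R}\to\mathcal Y_\R$. After a translation, $f(1)=y_0$. The pullback by $f$ of an unramified Brauer class extends to $\mathbb P^1_\R$, so it is constant. Hence the family equal to $f(\epsilon)$ at infinity and to $y_0$ at all primes is orthogonal to the unramified Brauer group. Approximate it by a rational point. The fiber of $SL_n\to\mathcal Y$ at that point is the required class, because the class of the fiber is locally constant on each $\mathcal Y(\Q_v)$.
\end{proof}

\begin{lemma}\label{lemma:reflection}
Let $X$ be a lattice and let $\Omega\subset GL(X)$ be a finite group generated by reflections. Let $\Gamma$ act continuously on $X$, normalizing $\Omega$. For the conjugation action on $\Omega$ and any finite set $\mathcal S$ of places, the map $H^1(\Q,\Omega)\to\prod_{v\in\mathcal S}H^1(\Q_v,\Omega)$ is surjective.
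\end{lemma}

\begin{proof}
The space $X\otimes\Qb$ descends to a $\Q$-vector space $\mathfrak a$ with a linear action of the $\Q$-group $\Omega$. By Chevalley's theorem, a minimal set of homogeneous generators of the invariant ring is algebraically independent. So the quotient $B$ of the free locus of $\mathfrak a$ is open in an affine space. By Hilbert's Theorem 90, every $\Omega$-torsor over $\Q_v$ is the fiber over a point of $B(\Q_v)$. We conclude by weak approximation on $B$ and local constancy of the fiber.
\end{proof}

\subsection{Descent to an imaginary quadratic field}

Fix a Galois CM field $E$ that splits $H$.

\begin{proposition}\label{proposition:descent}
Fix a grading of $W$. Let $M\supset E$ be a Galois number field with group $\Pi$, and let $\pi:\Gamma\to\Pi$ be the projection. Suppose given a finite reflection group $\Omega\subset GL(X)$ and an action of $\Pi$ on $X$ normalizing $\Omega$, such that
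$$\varphi(\gamma)\in\Omega\,\pi(\gamma)\ \text{ in }GL(X),\qquad W_{\omega\chi}\simeq W_\chi\ \text{ as representations of }H_\Qb$$
for all $\gamma\in\Gamma$, $\omega\in\Omega$ and $\chi\in X$. Let $P\subset\Pi$ be the normal subgroup generated by $\pi(c)$, on which $\Gamma$ acts by conjugation. If $P$ has order $2$ or satisfies {\rm(BM)}, then the hypotheses of Proposition \ref{proposition:change} hold for some imaginary quadratic field $L$ and some $\psi$.
\end{proposition}

\begin{proof}
The group $\mathcal G=\Omega\rtimes\Pi$ embeds in $GL(X)\times\Pi$. We regard $(\varphi,\pi)$ as a homomorphism $\Gamma\to\mathcal G$, still denoted by $\varphi$. The group $\mathcal G$ acts on isomorphism classes of representations of $H_\Qb$ through $\Gal(E/\Q)$. We have
\begin{equation}\label{equation:equivariance}
W_{s\chi}\simeq{}^sW_\chi\qquad(s\in\mathcal G),
\end{equation}
since this holds on $\Omega$ and on $\varphi(\Gamma)$, which generate $\mathcal G$. Let $\mathcal S$ be the finite set of primes where $H$ is not quasi-split, and choose decomposition groups $\Gamma_p$ for $p\in\mathcal S$.

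Apply Lemma \ref{lemma:real} to the class of the cocycle $c\mapsto\pi(c)$, and multiply $\pi$ by the resulting cocycle. We obtain a homomorphism $\pi':\Gamma\to\Pi$, congruent to $\pi$ modulo $P$, with $\pi'(c)=1$. For $p\in\mathcal S$, it equals $s_p\pi s_p^{-1}$ on $\Gamma_p$ for some $s_p\in P$.

The lifts of $\pi'$ to $\mathcal G$, up to conjugation by $\Omega$, are classified by $H^1(\Q,\Omega)$ for the action through $\pi'$, and similarly over each $\Q_v$. We have the trivial lift at infinity and the lift $s_p\varphi s_p^{-1}$ at $p\in\mathcal S$. Lemma \ref{lemma:reflection} yields a homomorphism $\varphi':\Gamma\to\mathcal G$ with the following properties: it is congruent to $\varphi$ modulo $\Omega\rtimes P$, it kills $c$, and it is conjugate to $\varphi$ under $\Omega\rtimes P$ on each $\Gamma_p$. By the congruence, the last property extends to all conjugates of $\Gamma_p$.

The image of $\Omega\rtimes P$ in $\Gal(E/\Q)$ is the central subgroup $\{1,c\}$. So the images of $\varphi$ and $\varphi'$ in $\Gal(E/\Q)$ differ by a character $\Gamma\to\{1,c\}$, which is nontrivial on $c$. Let $L$ be the corresponding imaginary quadratic field, and let $\psi$ be the restriction of $\varphi'$ to $\Gamma_L$. As $\varphi'$ cuts out a totally real field, $\psi$ factors through $\Gal(\Qcm/L)$. Condition (a) follows from \eqref{equation:equivariance}.

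By \ref{subsubsection:Tits}, condition (b) may be checked over the completions of $L_\chi$. There is nothing to check at the archimedean places, which are complex, or at the primes outside $\mathcal S$. Let $\Delta\subset\Gamma$ be any decomposition group at $p\in\mathcal S$, and write $\varphi'=s\varphi s^{-1}$ on $\Delta$ with $s\in\Omega\rtimes P$. Then $\Delta\cap\Gamma_{L_\chi}$ fixes $s^{-1}\chi$ for the action $\varphi$. It therefore stabilizes the subspace $W_{s^{-1}\chi}$ of $W_\Qb$, which is thus defined over the corresponding completion of $L_\chi$. By \eqref{equation:equivariance} and \ref{subsubsection:positive}, the representation $W_\chi$ is isomorphic to $W_{s^{-1}\chi}$ or to its dual. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{theorem:quadratic}}

In each case we exhibit data to which Propositions \ref{proposition:descent} and \ref{proposition:change} apply.

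\subsubsection{} For (ii), take the standard grading and let $\Omega$ be the Weyl group of $N$. As $N$ commutes with $H$, we have $W_{\omega\chi}\simeq W_\chi$. Fix a basis of the roots of $N$. The action of $\Gamma$ on the based root datum normalizes $\Omega$ and agrees with $\varphi$ modulo $\Omega$. It factors through $\Gal(M_0/\Q)$, where $M_0$ is the smallest field over which $\Hg(W)$ is an inner form of a split group. We take $M=M_0E$.

The group $P$ embeds in $\Gal(M_0/M_0^+)\times\{1,c\}$, where $M_0^+$ is the maximal totally real subfield of $M_0$. If $W$ is of solvable type, then $P$ is solvable, so it satisfies (BM) by Demeio's theorem. This proves (ii).

\subsubsection{} For (i), start from the standard grading, and let $\Sigma$ be the set of $\chi\ne0$ such that $W_\chi$ or $W_{-\chi}$ is nonzero. Let $\widetilde X$ be the lattice with generators $[\chi]$, $\chi\in\Sigma$, and relations $[-\chi]=-[\chi]$. Put $[0]=0$. Placing $W_\chi$ in degree $[\chi]$ and setting $\lambda([\chi])=\lambda(\chi)$ defines a grading by $\widetilde X$. It is adapted to every $t$ of degree at most $2$, because $\chi\pm\chi'=0$ implies $[\chi]\pm[\chi']=0$.

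Define the \emph{label} of $\chi\in\Sigma$ to be the ordered pair of isomorphism classes of the representations $W_\chi$ and $W_{-\chi}$ of $H_\Qb$. The group $\Pi=\Gal(E/\Q)$ acts on the set of labels, and commutes with the involution $\iota$ exchanging the two entries. Let $\Omega$ be the group of permutations of $\Sigma$ that preserve labels and commute with $-1$. It is a product of symmetric groups, one for each pair $\{\ell,\iota\ell\}$ of distinct labels, and of groups of signed permutations, one for each label fixed by $\iota$. Hence it acts on $\widetilde X$ as a reflection group.

The number $m_\ell$ of elements with label $\ell$ is invariant under $\Pi$ and $\iota$. Since $-1$ acts freely on $\Sigma$, we may number these elements $(\ell,1),\dots,(\ell,m_\ell)$ so that
$$-(\ell,j)=(\iota\ell,\,m_\ell+1-j).$$
Let $\Pi$ act on the first coordinate. This defines an action on $\widetilde X$ that normalizes $\Omega$ and agrees with $\varphi$ modulo $\Omega$. Here $M=E$ and $P=\{1,c\}$. This proves (i). \qed

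\section{Subquotients and smaller abelian varieties do not suffice}

\subsection{A torus of dimension $3$}

We prove Theorem \ref{theorem:B}(i) by means of Weil's determinant construction, which was applied to nonalgebraic tori in \cite{Voisin}. Let $K=\Q(\sqrt[3]2,\sqrt{-3})$. Choose $\Phi\subset\Gal(K/\Q)\simeq\mathfrak S_3$ containing one element of each pair $\{x,cx\}$, in such a way that exactly two elements of $\Phi$ fix $\sqrt{-3}$. Let $W=K$, with $W^{1,0}$ the sum of the eigenlines indexed by $\Phi$, and let $T$ be a complex torus with $H^1(T,\Q)=W$.

The stabilizer of $\Phi$ under right translation has order dividing $3$. It is trivial because $\Phi$ is not a coset of $\mathfrak A_3$. Therefore the six functions $\gamma\mapsto 1_\Phi(\gamma x)$ are distinct, and so are the six characters by which the torus $\Hg(W)$ acts on the eigenlines. As $\Gamma$ permutes them transitively, $W$ is simple with endomorphism algebra $K$. This field is neither totally real nor CM, so $W$ is not polarizable.

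On the other hand, $\bigwedge^3_{\Q(\sqrt{-3})}W$ is a sub-Hodge structure of $\bigwedge^3W$ of rank $2$ and type $\{(2,1),(1,2)\}$. It is thus isomorphic to $H^1(C,\Q)(-1)$ for an elliptic curve $C$. \qed

\medskip

The only polarizable subquotient of $W$ is $0$, so this contradicts \cite[Theorem 1.1]{Charles}. The difficulty lies in Proposition 3.4 there. Its proof writes a simple rational representation of a product of groups as a tensor product, which is not always possible over $\Q$.

\subsection{Tori of dimension $32d$}

\subsubsection{} Let $d\geq3$ be odd and let $g=32d$. By the Grunwald--Wang theorem, there is a cyclic field $F_0$ of degree $d$ in which $3$ is inert. It is totally real. For $d=3$ we may take $\Q(\cos(2\pi/7))$. Put
$$F=F_0(\sqrt2,\sqrt3),\qquad E=F(i),\qquad K=E(\alpha),\quad\alpha^2=1+i.$$
The field $F$ has a single place $v$ above $3$, and $F_v$ is the compositum of all the quadratic extensions of $F_0\otimes\Q_3$. In particular,
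\begin{equation}\label{equation:square}
\text{every element of $F_0$ is a square in $F_v$,}
\end{equation}
and $v$ splits into two places of $E$. The elements $1\pm i$ generate $\mathbb F_9^*$, so they are not squares in the residue field $\mathbb F_{9^d}$. Both places are therefore inert in $K$, and $[K:\Q]=16d$.

\subsubsection{} Call an embedding of $F$, $E$ or $K$ \emph{definite} if it is the identity on $F_0$. Let $D_0$ be the quaternion algebra over $F$ ramified exactly at $v$ and at all real places but one, the exception being a place that is not definite. Then $D=D_0\otimes_FE$ is ramified exactly at the two places above $3$, and $K$ splits $D$. Let $*$ be the tensor product of the canonical involution of $D_0$ and complex conjugation on $E$. Choose $b\in F_0$ positive at the identity embedding and negative at the others.

Let $H$ be the restriction of scalars from $F$ to $\Q$ of the special unitary group of the form $x_1^*x_1+bx_2^*x_2$ on $D^2$. It is simply connected and $\Q$-simple, and
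$$H(\R)\simeq SU(4)^4\times SU(2,2)^{4d-4},$$
the compact factors corresponding to the definite places. Let $\theta_H$ be zero in the compact factors and conjugate to $\mathrm{diag}(\frac12,\frac12,-\frac12,-\frac12)$ in the others, so that $(H,\theta_H)$ is positive. The $H(\R)$-conjugacy class of $\theta_H$ is connected and lies in no proper rational subspace of $\Lie H_\C$. We may therefore choose $\theta_H$ itself outside all these subspaces.

Each $\sigma\in\Gal(E/\Q)$ gives a representation $U_\sigma$ of $H_\Qb$ of dimension $4$, through $M_2(D)\otimes_{E,\sigma}\Qb\simeq M_4(\Qb)$. These $8d$ representations are pairwise nonisomorphic, with ${}^\gamma U_\sigma\simeq U_{\gamma\sigma}$ and $U_{c\sigma}\simeq U_\sigma^\vee$. Their classes in $\mathrm{Br}(E)$ all equal $[D]$. By \ref{subsubsection:Tits}, we obtain:
\begin{equation}\label{equation:parity}
\begin{gathered}
\text{if a representation of $H$ defined over a number field $F'$}\\
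\text{contains $U_\sigma$ with odd multiplicity, then $F'E$ splits $D$.}
\end{gathered}
\end{equation}

\subsubsection{} The group $H$ acts on $W=K^4$ through $M_2(D)\otimes_EK\simeq M_4(K)$. For an embedding $x$ of $K$, the eigenspace $W_x$ is isomorphic to $U_{x|E}$. If $x$ is definite, let $\nu(x)=\pm1/2$ have the sign of the imaginary part of $x(\alpha)$. Otherwise let $\nu(x)=0$. Then $\nu(cx)=-\nu(x)$, and $\theta_H+\nu$ has eigenvalues $\pm1/2$. Thus $W=H^1(T,\Q)$ for a complex torus $T$ of dimension $g$. Its Hodge group is the product of $H$ and a central torus split by the Galois closure of $K$, so $T$ is of solvable type.

Consider the sum of the spaces $W_x\wedge W_y$, where $x$ and $y$ agree on $F_0(i)$ and $x(\alpha)=-y(\alpha)$. It is $\Gamma$-stable, so it comes from a subspace $V\subset\bigwedge^2W$. Since $\nu(x)+\nu(y)=0$ for such pairs, $V$ is a sub-Hodge structure with $\theta_V=\theta_H$. It is polarizable, and $\Hg(V)$ is the image of $H$.

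Let $\Phi=\Gal(E/\Q(i))$. For $\sigma,\tau\in\Phi$, write $\sigma\sim\tau$ if they agree on $F_0$. By construction,
\begin{equation}\label{equation:V}
V_\Qb\text{ contains }U_\sigma\otimes U_\tau\text{ whenever }\sigma\sim\tau.
\end{equation}

\subsection{Abelian varieties whose tensor constructions contain $V$}

Let $A$ be an abelian variety with $\dim A<2g$, and assume that $V$ embeds in a sum of tensor constructions on $W'=H^1(A,\Q)$. Let $N'$ be the identity component of the kernel of $\Hg(W')\to\Hg(V)$. As $H$ is simply connected, $H\to\Hg(V)$ lifts to $\Hg(W')$, with image commuting with $N'$. We have $\theta_{W'}=\theta_H+\theta'$ with $(N',\theta')$ positive.

Let $S'$ be a compact maximal torus of $N'$. It acts trivially on $V$. Let $\lambda'$ be a rational cocharacter of $S'$ conjugate to $\theta'$ under $N'(\C)$. On each weight space $W'_\chi$, the eigenvalues of $\theta_H+\lambda'(\chi)$ lie in $\{\pm1/2\}$. The next argument goes back to Satake \cite{Satake}.

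\begin{lemma}\label{lemma:constituents}
As a representation of $H_\Qb$, the space $W'_\Qb$ is the sum of a trivial representation and of two copies of each $U_\sigma$.
\end{lemma}

\begin{proof}
Call \emph{width} of a representation the difference between the extreme eigenvalues of $\theta_H$. Every constituent of $W'_\Qb$ has width at most $1$, and the set of constituents is $\Gamma$-stable. Width is additive in tensor products. At a noncompact place, the representation of $SL_4$ with highest weight $a_1\varpi_1+a_2\varpi_2+a_3\varpi_3$ has width $a_1+2a_2+a_3$. Since $d\geq3$, any two real places of $F$ can be moved simultaneously to noncompact places by an element of $\Gamma$. It follows that every nontrivial constituent is some $U_\sigma$.

The $U_\sigma$ all have the same multiplicity $m>0$, which is even by \eqref{equation:parity}. Finally $gm=4\cdot8d\cdot m\leq\dim W'<4g$, so $m=2$.
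\end{proof}

Let $\chi_\sigma$ and $\chi'_\sigma$ be the two weights of $S'$ on $\Hom_H(U_\sigma,W'_\Qb)$. An element $\gamma\in\Gamma$ carries this unordered pair to the pair attached to $\gamma\sigma$. In particular, the pair attached to $c\sigma$ is $\{-\chi_\sigma,-\chi'_\sigma\}$. If $\chi$ is either weight attached to $\sigma$, then
\begin{equation}\label{equation:support}
\lambda'(\gamma\chi)=\pm\tfrac12\ \text{ if $\gamma\sigma$ is definite},\qquad\lambda'(\gamma\chi)=0\ \text{ otherwise}.
\end{equation}
Hence these weights are nonzero.

\begin{lemma}\label{lemma:impossible}
The following two conditions cannot both hold:
\begin{enumerate}[(1)]
\item $\chi'_\sigma=-\chi_\sigma$ for all $\sigma\in\Phi$;
\item $\chi_\sigma=\pm\chi_\tau$ whenever $\sigma\sim\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If they do, the pair attached to any $\sigma\in\Gal(E/\Q)$ is $\{\pm\chi_\sigma\}$, and it depends only on $\sigma|F_0$. So $\Gamma_{F_0}$ acts on $\chi_\sigma$ by signs, and $W'_{\chi_\sigma}$ is defined over $F_0(\sqrt a)$ for some $a\in F_0^*$. This representation contains $U_\sigma$ exactly once, so $E(\sqrt a)$ splits $D$ by \eqref{equation:parity}. This contradicts \eqref{equation:square}, since $D$ is ramified above $3$.
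\end{proof}

\subsection{Proof of Theorem \ref{theorem:B}(ii)}

We keep the notation above. It suffices to derive (1) and (2) when $V\subset\bigwedge^2W'$, and also when $\dim A\leq g$.

\subsubsection{} Assume that $V\subset\bigwedge^2W'$, and let $\sigma\sim\tau$. By \eqref{equation:V}, the $S'$-invariants of $W'_\Qb\otimes W'_\Qb$ contain the irreducible representation $U_\sigma\otimes U_\tau$ if $\sigma\neq\tau$, and $\mathrm{Sym}^2U_\sigma$ if $\sigma=\tau$. By Lemma \ref{lemma:constituents}, this representation can only come from the product of the isotypic parts of $U_\sigma$ and $U_\tau$. So some weight attached to $\sigma$ is opposite to some weight attached to $\tau$. For $\sigma=\tau$ this gives (1), as the weights are nonzero. Then (2) follows.

\subsubsection{} Assume that $\dim A\leq g$. Then the trivial summand in Lemma \ref{lemma:constituents} is zero. The center $Z$ of $H$ has character group $\bigoplus_{\rho\in\Phi}(\Z/4)e_\rho$, where $e_\rho$ is the central character of $U_\rho$. The characters of $Z\times S'$ on $W'_\Qb$ are $\pm(e_\rho,\chi_\rho)$ and $\pm(e_\rho,\chi'_\rho)$ for $\rho\in\Phi$. Those on $V_\Qb$ lie in the group they generate. For $\sigma\sim\tau$, \eqref{equation:V} therefore gives integers $n_\rho,n'_\rho$ with
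\begin{equation}\label{equation:relation}
\sum_{\rho\in\Phi}(n_\rho\chi_\rho+n'_\rho\chi'_\rho)=0,\qquad\sum_{\rho\in\Phi}(n_\rho+n'_\rho)e_\rho=e_\sigma+e_\tau.
\end{equation}

If $\chi_\rho\ne\chi'_\rho$, some element of $\Gamma_E$ exchanges them. Otherwise $W'_{\chi_\rho}$ would be defined over $E$, against \eqref{equation:parity}. In all cases, both weights have average $(\chi_\rho+\chi'_\rho)/2$ under $\Gamma_E$. Averaging the first equation of \eqref{equation:relation} gives
$$\sum_{\rho\in\Phi}(n_\rho+n'_\rho)(\chi_\rho+\chi'_\rho)=0.$$
As $\sigma=\tau$ runs through $\Phi$, these equations form a square system whose matrix is congruent to $2\cdot\mathrm{Id}$ modulo $4$. Such a matrix is invertible over $\Q$. This proves (1).

Let $X'$ be the lattice spanned by the $\chi_\rho$. By (1) and \eqref{equation:relation}, we have $\chi_\sigma\equiv\chi_\tau$ modulo $2X'$ whenever $\sigma\sim\tau$. There are $d$ equivalence classes, so $X'$ has rank at most $d$. Consider the map
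$$X'\longrightarrow\Q^\Gamma,\qquad\chi\longmapsto(\lambda'(\gamma\chi))_{\gamma\in\Gamma}.$$
By \eqref{equation:support}, the $d$ classes span nonzero subgroups of the image with pairwise disjoint supports. Hence the map is injective and each of these subgroups has rank $1$. For $\sigma\sim\tau$, the images of $\chi_\sigma$ and $\chi_\tau$ are then proportional, and their nonzero values are $\pm1/2$. This proves (2), and with it Theorem \ref{theorem:B}. \qed

\end{document}
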